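# The Optimal Tracking Error of First-Order Prediction-Correction Methods under Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines how accurately a first-order method can track the solution of a time-varying, strongly convex, constrained problem with $P$ prediction steps and $C$ correction steps per sample. Let $\kappa$ be the condition number and $q=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. We give a projected momentum algorithm that converges from every initial point and, for small sampling periods $h$, has asymptotic error $O(h^2q^C+hq^{P+C})$. A lower bound for all deterministic first-order methods matches this error up to a universal constant. In particular, under constraints no fixed number of steps per sample guarantees an error $o(h)$. Even for box constraints, the $O(h^2)$ accuracy known for unconstrained problems is unattainable with a fixed number of steps.

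## I. Introduction

Let $X\subseteq\mathbb R^n$ be a nonempty closed convex set, and let $f(x;t)$ be a smooth cost whose Hessian has eigenvalues in $[m,L]$, with $0<m<L$. We wish to follow the trajectory
$$x^*(t)=\operatorname*{argmin}_{x\in X}f(x;t),\qquad t\ge0.\tag{1}$$
The cost is sampled at the times $t_k=kh$. A prediction-correction method takes $P$ steps before a sample arrives and $C$ steps afterwards, and then reports an estimate $x_k$ of $x_k^*:=x^*(t_k)$.

Simonetto and Dall'Anese [1, Theorem 2] proved that a projected gradient method of this type satisfies
$$\limsup_{k\to\infty}\|x_k-x_k^*\|=O(h^2\varrho^C)+O(h\varrho^{P+C}),\tag{2}$$
provided that $h$ and the initial error are small. With the best stepsizes, $\varrho=(\kappa-1)/(\kappa+1)$, where $\kappa=L/m$. Bastianello, Carli and Simonetto [2] gave global bounds for general contractive solvers, and raised the order of the first term when the Hessian does not depend on time. Their bounds retain the term linear in $h$. Their gradient solver retains the factor $\varrho$, and their Peaceman–Rachford solver needs the proximal map of the cost. Musavi et al. [3] use the estimates of [1] to allocate a budget of steps over a horizon.

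Without constraints, extrapolating past iterates removes the linear term with a number of steps independent of $h$ [4], [5]. This relies on a smooth trajectory, which constraints can destroy. Madden, Becker and Dall'Anese [6] found the optimal order of the error with one gradient per sample. Their lower bound concerns linear-span methods in infinite dimension, and its Hessian jumps at every sample, so it does not cover costs that vary smoothly in time. Acceleration without strong convexity is studied in [7].

It thus remains to decide whether the linear term in (2) is necessary, and what the best contraction factor is. Let $C_0$ and $C_3$ bound the first and second time derivatives of the gradient, and put
$$\theta=\kappa^{-1/2},\quad q=\frac{1-\theta}{1+\theta},\quad N=P+C,\quad \sigma=\frac{C_0h}{m},\quad \delta=\frac1m\min\Big\{\frac{C_3h^2}{2},\,2C_0h\Big\}.$$
The answer is expressed by the quantity
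$$E=E_1+E_2,\qquad E_1=(1-\theta)\,\sigma\,\frac{q^{N}}{1-q^{N}},\qquad E_2=(1+\theta)\,\delta\,q^C.\tag{3}$$
Our contributions are as follows.

*(i)* We prove a bound of the form (2) with an accelerated factor, for every $h$, $P\ge0$, $C\ge1$ and every initial point. It needs no bound on the derivatives of the Hessian.

*(ii)* Under the assumptions of [1], we obtain the asymptotic error $(1+O(\sqrt h))E$ from every initial point, uniformly in $P$ and $C$.

*(iii)* We show that every deterministic first-order method has asymptotic error at least $E/30$ on some quadratic problem over a polytope. For boxes we prove a lower bound of order $h^{3/2}$.

**Organization.** Section II defines the class of methods and presents the algorithm. Section III states the upper and lower bounds, and Section IV concludes. The appendices contain the proofs.

**Notation.** The norm $\|\cdot\|$ is Euclidean, or induced by the Euclidean norm. We write $\mathbb P_X$ for the projection onto $X$, $e_j$ for the coordinate vectors, and $f_k=f(\cdot\,;t_k)$. Subscripts on $\nabla$ indicate partial derivatives, so $\nabla_{tx}f$ is the time derivative of the gradient. Finally, $a_+=\max\{a,0\}$.

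## II. Prediction-Correction Strategy

We measure work in calls to the cost. A *call* made at time $t_k$ specifies a point $x$ and a time $t\le t_k$. It returns either the triple $(f,\nabla_xf,\nabla_{tx}f)$ at $(x;t)$, or one product $\nabla_{xx}f(x;t)v$ with a chosen vector $v$.

A *$(P,C)$-method* is a deterministic procedure that, at each $t_k$, makes at most $C\ge1$ calls, outputs $x_k$, and makes at most $P\ge0$ further calls. It knows $X$, $h$ and the constants of the problem class. Its memory, arithmetic and projections are unrestricted. The algorithm of [1] is a $(P,C)$-method.

Our algorithm uses two steps, each acting on a pair of points of $X$ and driven by a vector field $G$. The *accelerated step* $\mathcal A[G]$ maps $(x,z)$ to $(x^+,z^+)$, where
$$y=\frac{x+\theta z}{1+\theta},\qquad z^+=\mathbb P_X\Big[(1-\theta)z+\theta y-\frac{\theta}{m}G(y)\Big],\qquad x^+=(1-\theta)x+\theta z^+.\tag{4}$$
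This is Nesterov's method in a standard form with feasible iterates; see [8].

For the *heavy-ball step*, let $\gamma=1/\sqrt{mL}$ and $c=2q/(1-q^2)$, and define
$$\begin{aligned}\mathcal T[G](y,y^-)&=\mathbb P_X\big[y+cq(y-y^-)-\gamma G(y)\big],\\ \mathcal B[G](y,y^-)&=\big((1-q^2)\,\mathcal T[G](y,y^-)+q^2y^-,\ y\big).\end{aligned}\tag{5}$$
For $X=\mathbb R^n$, this is Polyak's method [9]. The projection is placed so that Polyak's factor $q$ for quadratic costs is preserved for every $X$ (Proposition 2). Rate-preserving projected and proximal methods were constructed in [10], [11] for general smooth strongly convex costs, where the best factor is $1-\theta>q$.

### A. Prediction

Between $t_k$ and $t_{k+1}$, the steps are driven by
$$G_k(x)=\nabla_xf(x;t_k)+h\,\nabla_{tx}f(x;t_k).$$
The model in [1] expands the gradient in both space and time. We expand it in time only, so no Hessian is needed.

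### B. Correction

Once $f_{k+1}$ is available, the steps are driven by $\nabla f_{k+1}$. The pair of points is carried over from prediction to correction and from one sample to the next. Momentum therefore accumulates even when $N=1$.

### C. Complete Algorithm

**Algorithm 1.** Choose $\bar x\in X$ and a switching index $k_0\in\mathbb N\cup\{\infty\}$. Set $S=(\bar x,\bar x)$.

At each time $t_k$ with $k\le k_0$:

1. Apply $\mathcal A[\nabla f_k]$ to $S$, $C$ times. Output the first component of $S$ as $x_k$.
2. Apply $\mathcal A[G_k]$ to $S$, $P$ times.

At each time $t_k$ with $k>k_0$:

3. If $k=k_0+1$, set $S=(x_{k_0},x_{k_0})$. Otherwise apply $\mathcal B[\nabla f_k]$ to $S$, $C-1$ times. Denote the resulting pair by $S_k$.
4. Output $x_k=\mathcal T[\nabla f_k](S_k)$.
5. Apply $\mathcal B[G_k]$ to $S=S_k$, $P+1$ times.

The first step of line 5 reuses the call made in line 4. Hence Algorithm 1 is a $(P,C)$-method. It uses at most $N+1$ projections per sample and evaluates the cost only on $X$.

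## III. Convergence Analysis

Throughout, $f$ is three times continuously differentiable. The following bounds are imposed for $x\in X$ and $t\ge0$.

**Assumption 1.** For some $C_0>0$ and $C_3\in[0,\infty]$,
$$mI\preceq\nabla_{xx}f\preceq LI,\qquad\|\nabla_{tx}f\|\le C_0,\qquad\|\nabla_{ttx}f\|\le C_3.$$

**Assumption 2.** For some finite $C_1$ and $C_2$, we have $\|\nabla_{xxx}f\|\le C_1$ and $\|\nabla_{txx}f\|\le C_2$.

With $C_3<\infty$, these are the bounds assumed in [1, Theorem 2]. Assumption 1 with $C_3=\infty$ corresponds to [1, Theorem 1].

### A. Global convergence for every sampling period

**Theorem 1.** *Let Assumption 1 hold and put $r=\sqrt{1-\theta}$. For all $h>0$, $P\ge0$, $C\ge1$, $\bar x\in X$ and $k\le k_0$, Algorithm 1 satisfies*
$$\|x_k-x_k^*\|\le\sqrt2\,r^{kN}\frac{\|\nabla f_0(\bar x)\|}{m}+\sqrt2\,\sigma\frac{r^N}{1-r^N}+4\delta r^C.$$

*Proof.* See Appendix B. ∎

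With $k_0=\infty$, this gives a bound of the form (2) without an attraction region, a restriction on $h$, or Assumption 2. We have $r<\varrho$ for $\kappa\ge16$. For smaller $\kappa$, one can replace (4) by plain projected gradient steps and obtain such a bound with $\varrho$; see the end of Appendix B.

### B. Global convergence with the optimal factor

The relative variation of the Hessian over one period is measured by
$$\eta=\frac{C_1(\sigma+\delta)+C_2h}{m}=O(h).$$

**Theorem 2.** *There are constants $\eta_0>0$ and $\Gamma$, depending only on $\kappa$, with the following property. Let Assumptions 1–2 hold with $\eta\le\eta_0$. Take any $P\ge0$, $C\ge1$ and $\bar x\in X$, and any finite $k_0$ such that $r^{k_0N}\|\nabla f_0(\bar x)\|\le C_0h$. Then Algorithm 1 satisfies*
$$\limsup_{k\to\infty}\|x_k-x_k^*\|\le(1+\Gamma\sqrt\eta)\,E.$$

*Proof.* See Appendix C, which also shows that the transient decays like $q^{kN}$. ∎

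The admissible range of $h$ does not depend on $P$, $C$, $n$, $X$ or the initial point. For a quadratic cost with constant Hessian, $\eta=0$ and the error is at most $E$ for every $h$.

### C. A matching lower bound

**Theorem 3.** *Let $0<m<L$, let $C_0,C_2,C_3,h>0$, and let $P\ge0$, $C\ge1$. For every $(P,C)$-method there are a finite-dimensional polytope $X$ and a cost $f$, quadratic in $x$ and satisfying Assumptions 1–2, such that*
$$\limsup_{k\to\infty}\|x_k-x_k^*\|\ge E/30.$$

*Proof.* See Appendices D and E. ∎

In the instance that produces $E_1$, the method knows in advance which constraint will be active at each test time. Each such constraint poses a linear system with a new right-hand side. The main point of the proof is that these systems cannot share their matrix-vector products in any useful way (Proposition 3). The dimension depends on the parameters. Some variation $C_2>0$ is needed, since a constant Hessian can be learned in $n$ calls.

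Let $\mathcal E(P,C)$ be the infimum, over $(P,C)$-methods, of the worst asymptotic error over all $n$, $X$ and $f$ that satisfy Assumptions 1–2.

**Corollary 1.** *Let $C_0,C_2,C_3>0$. If $\eta\le\eta_0$, then*
$$E/30\le\mathcal E(P,C)\le(1+\Gamma\sqrt\eta)E.$$
*For every $h>0$, we have $\mathcal E(P,C)\ge E/30$ and $\mathcal E(4P,4C)\le4E$, with $E$ evaluated at $(P,C)$.*

*Proof.* Combine Theorems 1–3. The last inequality uses $r^4=(1-\theta^2)q$. ∎

Fix the constants of the class, with $C_3<\infty$. The least number of calls per sample that guarantees an $O(h^2)$ error is then
$$N=\frac{\log(1/h)}{\log(1/q)}+O(1).$$
For large $\kappa$ this is about $\frac12\sqrt\kappa\log(1/h)$, whereas (2) requires about $\frac12\kappa\log(1/h)$. All but one of these calls can be made before the sample arrives.

### D. Special case: box constraints

**Theorem 4.** *Fix $0<m<L$, $C_0,C_2,C_3>0$, $P\ge0$ and $C\ge1$. There is $c_*>0$ such that the following holds for all sufficiently small $h$. Every $(P,C)$-method has asymptotic error at least $c_*h^{3/2}$ on some quadratic problem over a box that satisfies Assumptions 1–2.*

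*Proof.* See Appendix F. ∎

Hence the $O(h^2)$ guarantees of [4], [5] have no dimension-independent extension to boxes.

## IV. Conclusions

For small sampling periods, (3) is the optimal tracking error of deterministic first-order prediction-correction methods, up to a universal constant. For arbitrary sampling periods, the same error is attained within a constant by using four times as many steps. We have not determined the exact contraction factor for large $\eta$, the exact power of $h$ for boxes, or whether randomization helps.

## Appendix A. Preliminaries

Assumption 1 and Taylor's formula in $t$ give, on $X$,
$$\|\nabla f_{k+1}-\nabla f_k\|\le m\sigma,\qquad\|G_k-\nabla f_{k+1}\|\le m\delta.\tag{6}$$
Put $d_k=x_{k+1}^*-x_k^*$. By optimality, $\langle\nabla f_{k+1}(x_{k+1}^*),d_k\rangle\le0\le\langle\nabla f_k(x_k^*),d_k\rangle$. Therefore
$$m\|d_k\|^2\le\langle\nabla f_{k+1}(x_{k+1}^*)-\nabla f_{k+1}(x_k^*),d_k\rangle\le m\sigma\|d_k\|,\tag{7}$$
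and $\|d_k\|\le\sigma$. Optimality and strong convexity also give
$$f_k(x)-f_k(x_k^*)\ge\tfrac m2\|x-x_k^*\|^2\qquad(x\in X).\tag{8}$$

## Appendix B. Proof of Theorem 1

We use the usual potential for Nesterov's method [8], and treat gradient errors in the spirit of [12]. Define $W_k\ge0$ on $X^2$ by
$$W_k(x,z)^2=\tfrac2m\big(f_k(x)-f_k(x_k^*)\big)+\|z-x_k^*\|^2.$$
By (8), $W_k^2\ge\|x-x_k^*\|^2+\|z-x_k^*\|^2$.

**Proposition 1.** *Let $S\in X^2$.*

*(a) If $\|G-\nabla f_k\|\le m\epsilon$ on $X$, then $W_k(\mathcal A[G]S)\le rW_k(S)+4(1-r)\epsilon$.*

*(b) $W_{k+1}(S)\le W_k(S)+\sqrt2\,\sigma$.*

*Proof.* (a) Use the notation of (4). Put $v=(1-\theta)z+\theta y$ and $\ell(w)=f_k(y)+\langle\nabla f_k(y),w-y\rangle$. Since $x^+-y=\theta(z^+-v)$ and $L\theta^2=m$,
$$f_k(x^+)\le(1-\theta)\ell(x)+\theta\ell(z^+)+\tfrac m2\|z^+-v\|^2.$$
The point $z^+$ minimizes $\theta\langle G(y),w\rangle+\frac m2\|w-v\|^2$ over $w\in X$. Hence
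$$\theta\ell(z^+)+\tfrac m2\|z^+-v\|^2+\tfrac m2\|z^+-x_k^*\|^2\le\theta\ell(x_k^*)+\tfrac m2\|v-x_k^*\|^2+\theta m\epsilon\|z^+-x_k^*\|.$$
Combine these two inequalities with
$$\ell(x)\le f_k(x),\qquad\ell(x_k^*)+\tfrac m2\|y-x_k^*\|^2\le f_k(x_k^*),$$
$$\|v-x_k^*\|^2\le(1-\theta)\|z-x_k^*\|^2+\theta\|y-x_k^*\|^2.$$
For $W^+=W_k(x^+,z^+)$, the result is $(W^+)^2\le r^2W_k(S)^2+2\theta\epsilon W^+$. Thus $W^+\le rW_k(S)+2\theta\epsilon$, and $\theta=1-r^2\le2(1-r)$.

(b) By (6), $f_{k+1}-f_k$ is $m\sigma$-Lipschitz on $X$. Using (8) at $x_{k+1}^*$, we get
$$f_{k+1}(x)-f_{k+1}(x_{k+1}^*)\le f_k(x)-f_k(x_k^*)-\tfrac m2\|d_k\|^2+m\sigma\big(\|x-x_k^*\|+\sigma\big).$$
Also $\|z-x_{k+1}^*\|^2\le\|z-x_k^*\|^2+2\sigma\|z-x_k^*\|+\|d_k\|^2$. It follows that
$$W_{k+1}^2\le W_k^2+2\sigma\big(\|x-x_k^*\|+\|z-x_k^*\|\big)+2\sigma^2\le(W_k+\sqrt2\sigma)^2.\qquad∎$$

Let $w_k$ be the value of $W_k$ when $x_k$ is output. By Proposition 1 and (6), for $k<k_0$,
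$$w_{k+1}\le r^N(w_k+\sqrt2\sigma)+4\delta r^C(1-r^P).$$
For $W=W_0(\bar x,\bar x)$, strong convexity gives
$$W^2\le\tfrac2m\langle\nabla f_0(\bar x),\bar x-x_0^*\rangle\le\tfrac{\sqrt2}{m}\|\nabla f_0(\bar x)\|\,W.$$
Hence $w_0\le\sqrt2\|\nabla f_0(\bar x)\|/m$. Summing the recursion, with $1-r^P\le1-r^N$ and $\|x_k-x_k^*\|\le w_k$, proves Theorem 1. ∎

For the plain step $x^+=\mathbb P_X[x-2G(x)/(L+m)]$, the analogue of (a) is $\|x^+-x_k^*\|\le\varrho\|x-x_k^*\|+(1-\varrho)\epsilon$. The same summation gives the asymptotic bound $\sigma\varrho^N/(1-\varrho^N)+\delta\varrho^C$.

## Appendix C. Proof of Theorem 2

We first find a seminorm in which the heavy-ball step contracts. We then bound the effect of a new sample, show that the iterates stay near the trajectory, and sum the errors.

**One step.** For a symmetric $Q$ with $mI\preceq Q\preceq LI$, let $A=(2Q-(L+m)I)/(L-m)$. Then $\|A\|\le1$, and direct computation gives
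$$\gamma Q=cA+(1+cq)I,\qquad1+cq=\frac{1+q^2}{1-q^2},\qquad2qc\gamma=\frac{(1-\theta)^2}{m}.\tag{9}$$
For $s=(u,u^-)\in\mathbb R^n\times\mathbb R^n$, define
$$|s|_Q^2=c^2\big(\|u\|^2+2q\langle u,Au^-\rangle+q^2\|u^-\|^2\big).$$
Since $\|A\|\le1$, this form is nonnegative. Thus $|\cdot|_Q$ is a seminorm, and
$$|s|_Q\ge c\,\big|\|u\|-q\|u^-\|\big|,\qquad|s|_Q\ge c\,\|Au+qu^-\|.\tag{10}$$
From (9), for any vector $v$ and any second such matrix $Q'$,
$$|(v,v)|_Q^2=\frac{(1-\theta)^2}{m}\langle v,Qv\rangle,\qquad|s|_{Q'}^2-|s|_Q^2=\frac{(1-\theta)^2}{m}\langle u,(Q'-Q)u^-\rangle.\tag{11}$$

**Proposition 2.** *Suppose that $x^*=\mathbb P_X[x^*-\gamma g^*]$ and $G(y)=g^*+Q(y-x^*)+e$. Let $s$ and $s^+$ be the pairs $(y,y^-)$ and $\mathcal B[G](y,y^-)$, each with $(x^*,x^*)$ subtracted. Then*
$$|s^+|_Q\le q\big(|s|_Q+2\gamma\|e\|\big),\qquad\|\mathcal T[G](y,y^-)-x^*\|\le|s|_Q+\gamma\|e\|.$$

*Proof.* First let $e=0$. Write $s=(u,u^-)$, $\xi=\mathcal T[G](y,y^-)-x^*$ and $\zeta=-c(Au+qu^-)$. By (9), the point projected in (5) is $x^*-\gamma g^*+\zeta$. The projection is firmly nonexpansive, so $\|\xi\|^2\le\langle\xi,\zeta\rangle$. In particular, $\|\xi\|\le\|\zeta\|\le|s|_Q$ by (10).

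We have $s^+=(u^+,u)$ with $u^+=(1-q^2)\xi+q^2u^-$. Therefore
$$|s^+|_Q^2-q^2|s|_Q^2=c^2\langle u^+-q^2u^-,\ u^++q^2u^-+2qAu\rangle=4q^2\langle\xi,\xi-\zeta\rangle\le0.$$
A nonzero $e$ moves $\xi$ by at most $\gamma\|e\|$. It therefore moves $s^+$ by at most $c(1-q^2)\gamma\|e\|=2q\gamma\|e\|$ in the seminorm. ∎

**A new sample.** Assume $\eta\le1$. From now on, $\Gamma$ denotes constants that depend only on $\kappa$. Put $\omega=\sigma+\delta$, $\nu=q^{-1/4}-1$ and $Q_k=\nabla^2f_k(x_k^*)$. For $S=(y,y^-)$, let
$$a_k(S)=|(y-x_k^*,\,y^--x_k^*)|_{Q_k},\qquad\Phi_k(S)=a_k(S)+\nu c\|y-x_k^*\|.$$
By (10), both $\|y-x_k^*\|$ and $\|y^--x_k^*\|$ are at most $\Gamma\Phi_k(S)$.

Assumption 2 and (7) give $\|Q_{k+1}-Q_k\|\le m\eta$ and $\langle d_k,Q_{k+1}d_k\rangle\le m\sigma^2(1+\eta)$. The triangle inequality and (11) then yield
$$\begin{aligned}a_{k+1}(S)&\le a_k(S)+(1-\theta)\sigma+\Gamma\sqrt\eta\,\big(\Phi_k(S)+\sigma\big),\\ \Phi_{k+1}(S)&\le(1+\Gamma\sqrt\eta)\,\Phi_k(S)+\Gamma\sigma.\end{aligned}\tag{12}$$

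**Prediction and correction errors.** Fix $k>k_0$. The algorithm passes from $S^0=S_k$ to $S^N=S_{k+1}$ by $N$ heavy-ball steps $S^j\mapsto S^{j+1}$. Those with $j\le P$ use $G_k$, and the others use $\nabla f_{k+1}$. Set $\delta_j=\delta$ for $j\le P$ and $\delta_j=0$ otherwise. Write $\alpha_j=a_{k+1}(S^j)$ and $\varphi_j=\Phi_{k+1}(S^j)$.

Apply Proposition 2 with $x^*=x_{k+1}^*$, $g^*=\nabla f_{k+1}(x^*)$ and $Q=Q_{k+1}$. In step $j$, we have $\|e\|\le m\delta_j+\frac{C_1}{2}\|y-x^*\|^2$. Since $\gamma m=\theta$ and $C_1\le m\eta/\omega$,
$$\alpha_{j+1}\le q\big(\alpha_j+2\theta\delta_j+\Gamma\eta\varphi_j^2/\omega\big).\tag{13}$$
The first inequality of (10), applied to $s^+$, gives $c\|u^+\|\le cq\|u\|+|s^+|_Q$. Since $(1+\nu)q=q^{3/4}$, it follows that
$$\varphi_{j+1}\le q^{3/4}\big(\varphi_j+2\delta_j+\Gamma\eta\varphi_j^2/\omega\big).\tag{14}$$

**The iterates stay near the trajectory.** Let $\lambda=q^{2/3}$, and let $\Gamma_1$ bound the constants in (12) and (14). Theorem 1 and the choice of $k_0$ give $\Phi_{k_0+1}(S_{k_0+1})\le\Gamma\omega$. Choose $\Lambda=\Lambda(\kappa)$ large, and then $\eta_0=\eta_0(\kappa)\le1$ small, so that $\Phi_{k_0+1}(S_{k_0+1})\le\Lambda\omega$ and
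$$\frac2{1-\lambda}\le(1-\sqrt\lambda)\Lambda,\qquad1+\Gamma_1\sqrt{\eta_0}+\frac{\Gamma_1}{\Lambda}\le\frac1{\sqrt\lambda},\qquad q^{3/4}\Big(1+\frac{\Gamma_1\eta_0\Lambda}{\sqrt\lambda}\Big)\le\lambda.$$

Suppose that $\Phi_k(S_k)\le\Lambda\omega$. By (12), $\varphi_0\le\Lambda\omega/\sqrt\lambda$. Whenever $\varphi_j\le\Lambda\omega/\sqrt\lambda$, inequality (14) gives $\varphi_{j+1}\le\lambda(\varphi_j+2\delta_j)$. By induction on $j$,
$$\varphi_j\le\lambda^j\varphi_0+2\sum_{i<j}\lambda^{j-i}\delta_i\le\sqrt\lambda\,\Lambda\omega+\frac{2\delta}{1-\lambda}\le\Lambda\omega\qquad(1\le j\le N).\tag{15}$$
Taking $j=N$ shows that $\Phi_k(S_k)\le\Lambda\omega$ for all $k>k_0$.

**Asymptotic error.** The first inequality in (15) gives $\varphi_j\le\Gamma(\lambda^j\sigma+\lambda^{(j-P)_+}\delta)$ for $0\le j\le N$. Since $\lambda^2<q$, summing geometric series gives, uniformly in $P$ and $C$,
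$$\sum_{j=0}^Nq^{N-j}\frac{\varphi_j^2}{\omega}\le\Gamma\sum_{j=0}^Nq^{N-j}\big(\lambda^{2j}\sigma+\lambda^{2(j-P)_+}\delta\big)\le\Gamma(\sigma q^N+\delta q^C)\le\Gamma E.\tag{16}$$
Also $q^N\omega\le\Gamma E$. Since $2\theta/(1-q)=1+\theta$ and $P+1\le N$,
$$2\theta\delta\sum_{j=0}^Pq^{N-j}=(1-q^{P+1})E_2\le(1-q^N)E_2.$$
Iterating (13), and bounding $\alpha_0$ by (12), we obtain
$$a_{k+1}(S_{k+1})\le q^Na_k(S_k)+(1-q^N)E+\Gamma\sqrt\eta\,E.$$
As $1-q^N\ge1-q$, this implies $\limsup_k a_k(S_k)\le(1+\Gamma\sqrt\eta)E$. Finally, the second inequality of Proposition 2 and the term $j=N$ of (16) give
$$\|x_{k+1}-x_{k+1}^*\|\le a_{k+1}(S_{k+1})+\Gamma\eta E.\qquad∎$$

## Appendix D. Linear Systems with Many Right-Hand Sides

For one right-hand side, lower bounds with the factor $q$ are classical [13]; see [14] for randomized methods. We need a version for $K$ right-hand sides with the exponent divided by $K$. The proof uses a resisting oracle, as in [13], and keeps the admissible matrices in an operator interval, as in Krein's extension theory [15]. Its progress is measured by a determinant.

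**Proposition 3.** *Let $K\ge1$, $M\ge0$, $d=K+2M+1$ and $\Delta=1/m-1/L$. One can answer $M$ adaptively chosen queries $y_i\in\mathbb R^d$ by vectors $g_i$ so that the following holds after the last answer. There are an index $j\le K$ and symmetric matrices $H^\pm$ such that*

- *$mI\preceq H^\pm\preceq LI$, and $H^\pm y_i=g_i$ for all $i$;*
- *$(H^+)^{-1}e_j-(H^-)^{-1}e_j$ is orthogonal to $e_1,\dots,e_K$ and has norm at least $\Delta q^{M/K}$.*

*Proof.* We maintain symmetric matrices
$$I/L\preceq\underline R\preceq\overline R\preceq I/m,\qquad\underline Rg_i=\overline Rg_i=y_i\ \text{ for all answered queries}.$$
Every symmetric $R$ between $\underline R$ and $\overline R$ then satisfies $Rg_i=y_i$. Indeed, with $D=\overline R-\underline R$, we have $0\preceq R-\underline R\preceq D$ and $Dg_i=0$.

We also maintain a subspace $F$, orthogonal to $e_1,\dots,e_K$, such that $\underline Ru=u/L$ and $\overline Ru=u/m$ for $u\in F$. Initially $\underline R=I/L$, $\overline R=I/m$ and $\dim F=2M+1$. Each answer will lower $\dim F$ by at most two.

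We use the following fact twice. Let $u\in F$ with $\|u\|^2=\Delta$. Let $z\perp u$ with $s=\langle z,Dz\rangle^{1/2}>0$, and put $v=Dz/s$. Then $v\perp u$ and
$$D_0:=D-vv^\top-uu^\top\succeq0,\qquad D_0z=D_0u=0.\tag{17}$$
This follows from Bessel's inequality for the form $\langle\cdot,D\,\cdot\rangle$, in which $z/s$ and $u/\Delta$ are orthonormal.

*Answering a query $y$.* Choose $u\in F$ with $u\perp y$ and $\|u\|^2=\Delta$. Define $z$ by
$$\Big(\underline R+\frac{1-q}{2}D\Big)z=y.$$
The matrix on the left is positive definite and has $u$ as an eigenvector, so $z\perp u$. If $Dz=0$, answer $z$ and change nothing. Otherwise define $s$ and $v$ as above, let $\alpha=\sqrt{(1-q^2)/2}$, and put
$$g=z+\frac{qs}{\alpha\Delta}u,\qquad a=\alpha v-\frac{1-q}{2}u,\qquad b=\alpha v+\frac{1+q}{2}u.$$
Answer $g$, and update
$$\underline R'=\underline R+aa^\top,\qquad\overline R'=\overline R-bb^\top,\qquad F'=F\cap\{u,v\}^\perp.$$

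Expanding the products gives
$$D'=\overline R'-\underline R'=D_0+(qv-\alpha u)(qv-\alpha u)^\top\succeq0.$$
So the new interval is nonempty and lies inside the old one, and earlier answers remain valid. Since $\langle v,g\rangle=s$ and $\langle u,g\rangle=qs/\alpha$, we have $D'g=0$ and $\langle a,g\rangle=s(1-q)/(2\alpha)$. Using $L\Delta=4q/(1-q)^2$, we find
$$\underline R'g=\underline Rz+\frac{s(1-q)^2}{4\alpha}u+\frac{s(1-q)}{2\alpha}a=\underline Rz+\frac{1-q}{2}Dz=y.$$
All the invariants are preserved.

*The determinant.* Let $\hat D$ be the leading $K\times K$ block of $D$, and let $\hat v$ consist of the first $K$ entries of $v$. The first $K$ entries of $u$ vanish, so
$$\hat D'=\hat D-(1-q^2)\hat v\hat v^\top.$$
By (17), $\hat v\hat v^\top\preceq\hat D$. If $\hat D\succ0$, it follows that $\hat D'\succ0$ and
$$\det\hat D'=\big(1-(1-q^2)\hat v^\top\hat D^{-1}\hat v\big)\det\hat D\ge q^2\det\hat D.$$
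After $M$ answers, $\det\hat D\ge\Delta^Kq^{2M}$. By Hadamard's inequality, $D_{jj}\ge\Delta q^{2M/K}$ for some $j\le K$.

*The two matrices.* Since $\dim F\ge1$ at the end, we can apply (17) with $z=e_j$. Put
$$R^\pm=\tfrac12(\underline R+\overline R)\pm\tfrac12(vu^\top+uv^\top).$$
Each of $R^\pm-\underline R$ and $\overline R-R^\pm$ has the form $\frac12(D_0+ww^\top)$ with $w=v+u$ or $w=v-u$. Thus $R^\pm$ lie in the interval. Moreover, $(R^+-R^-)e_j=\sqrt{D_{jj}}\,u$. The matrices $H^\pm=(R^\pm)^{-1}$ have the stated properties. ∎

## Appendix E. Proof of Theorem 3

We build one instance with error at least $E_1/22$ and another with error at least $E_2/8$. This suffices, since $\max\{E_1/22,E_2/8\}\ge E/30$.

**Renewing the Hessian.** Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. Let $T$ be a multiple of $h$, and let $0<T_0\le T$. Given symmetric matrices $H_0,H_1,\dots$ with spectra in $[m,L]$, define
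$$H(t)=H_{i-1}+\chi\Big(\frac{t-(i-1)T}{T_0}\Big)(H_i-H_{i-1}),\qquad(i-1)T\le t\le iT.\tag{18}$$
This function is smooth and has spectrum in $[m,L]$. It satisfies $\|\dot H\|=O(L/T_0)$ and $\|\ddot H\|=O(L/T_0^2)$.

Our costs depend on $H$ only through a term $\frac12\langle w,H(t)w\rangle$. Call $((i-1)T,iT]$ *episode* $i$. Calls made before this episode do not involve $H_i$. During it, there are at most $NT/h$ calls, and each involves $H_i$ through at most one matrix-vector product.

We may therefore answer these products as they arise, and fix a consistent $H_i$ just after the output at time $iT$. Induction on $i$, with $H_0$ arbitrary, defines a single cost $f$. Since the method is deterministic, it behaves on $f$ exactly as it did in the construction.

**The term $E_1$.** Let $K$ be a large integer. Put
$$B=\Big\lfloor\frac1{1-q^N}\Big\rfloor,\quad\tau=Bh,\quad V=\frac{C_0}{m(1+\theta)},\quad\rho=\frac{VK\tau}{4\pi},\quad\varepsilon=\sin\frac\pi K.$$
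Take $\ell=\lceil K^{2/3}\rceil$, $T_0=\ell\tau$, $T=(K+\ell)\tau$, $M=(K+\ell)BN$ and $d=K+2M+1$. With $n_j=(\cos\frac{2\pi j}K,\sin\frac{2\pi j}K)$, define
$$X=\big\{(p,w)\in\mathbb R^2\times\mathbb R^d:\ \langle n_j,p\rangle-\varepsilon w_j\le\rho\ \ (1\le j\le K),\ \ \|w\|_\infty\le\rho\varepsilon\big\},$$
$$f(p,w;t)=\frac m2\|p-b(t)\|^2+\frac12\langle w,H(t)w\rangle,\qquad b(t)=2\rho\Big(\cos\frac{2\pi t}{K\tau},\ \sin\frac{2\pi t}{K\tau}\Big).$$

Let $K\to\infty$ with the parameters of the theorem fixed. Then $\rho\varepsilon\to V\tau/4$, so $\|w\|=O(\sqrt K)$ on $X$. Consequently $\|\dot H\|$, $\|\dot Hw\|$, $\|\ddot Hw\|$ and $\|\ddot b\|$ tend to zero uniformly, while $m\|\dot b\|=mV<C_0$. Assumptions 1–2 thus hold for large $K$.

The last $K$ multiples of $\tau$ in episode $i$ are sampling times at which $H(t)=H_i$. At these times, $b(t)$ takes each value $2\rho n_j$ once. When $b(t)=2\rho n_j$, we claim that the minimizer is
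$$p=(2\rho-\mu)n_j,\qquad w=m\mu\varepsilon H_i^{-1}e_j,\qquad\mu=\frac{\rho}{1+m\varepsilon^2(H_i^{-1})_{jj}}.\tag{19}$$
At this point, constraint $j$ holds with equality, and the stationarity conditions hold with multiplier $m\mu>0$ on that constraint. Since $\rho/(1+\varepsilon^2)\le\mu\le\rho$, we have $\|w\|\le\rho\varepsilon$. For $l\ne j$, we have $\langle n_l,n_j\rangle\le1-2\varepsilon^2$. As $p=(\rho+\varepsilon w_j)n_j$,
$$\langle n_l,p\rangle-\varepsilon w_l\le\rho(1-2\varepsilon^2)+\varepsilon|w_j|+\varepsilon|w_l|\le\rho.$$
The point is feasible, which proves the claim.

Answer the products of episode $i$ by Proposition 3, padding with zero queries if necessary. For the resulting index $j$, the matrices $H^+$ and $H^-$ give the same $\mu$ in (19). The two minimizers are at distance at least $m\mu\varepsilon\Delta q^{M/K}$, and the method's output at that time is the same for both. Choose $H_i\in\{H^+,H^-\}$ so that the minimizer is the one farther from this output.

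Every episode then contains an error of at least
$$\frac{\rho\varepsilon(1-\theta^2)}{2(1+\varepsilon^2)}\,q^{M/K},$$
which tends to $\frac18(1-\theta)\sigma Bq^{BN}$ as $K\to\infty$.

Finally, $\xi=q^N$ lies in $[1-\frac1B,\frac B{B+1})$, where $\xi^{B-1}(1-\xi)$ is decreasing. Hence
$$B\xi^{B-1}(1-\xi)\ge\Big(\frac B{B+1}\Big)^B\ge\frac1{\mathrm e}.$$
The limit above is therefore at least $E_1/(8\mathrm e)$. Since $8\mathrm e<22$, a sufficiently large $K$ gives error at least $E_1/22$.

**The term $E_2$.** Let $a=\min\{C_3,C_0/h\}$. Consider the $C^1$ function supported on $[-h,3h]$ whose second derivative is $a$, $-a$ and $a$ on $(-h,0)$, $(0,2h)$ and $(2h,3h)$, respectively. Its slope is at most $ah$ in absolute value, and its value at $0$ is $ah^2/2\ge m\delta/4$. Mollify it with a narrow kernel supported on the positive axis, and scale it down slightly. This gives a smooth $\psi$, supported on $[-h,4h]$, with
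$$\sup|\dot\psi|<C_0,\qquad\sup|\ddot\psi|<C_3,\qquad\psi(0)\ge\frac{m\delta}{4(1+\theta)}.$$

For an integer $\ell\ge6$, take $T=T_0=\ell h$ and $d=\ell N+2C$. With unit vectors $b_i$ to be chosen, define
$$X=\Big[-\frac{\psi(0)}m,\frac{\psi(0)}m\Big]^d,\qquad f(w;t)=\frac12\langle w,H(t)w\rangle-\sum_{i\ge1}\psi(t-iT)\langle b_i,w\rangle.$$
On $X$ we have $\|w\|=O(\sqrt\ell)$, while $\|\dot H\|+\|\ddot H\|=O(1/\ell)$. So Assumptions 1–2 hold for large $\ell$. The minimizer at time $iT$ is $\psi(0)H_i^{-1}b_i$.

Calls made before time $iT$ do not involve $b_i$. Answer their products with $H_i$ by $H_iy=my$. When the first call at time $iT$ has been specified, at most $\ell N$ vectors $y$ have been submitted in the episode. Choose a subspace $U$ of dimension $2C$ orthogonal to all of them. Let $b_i$ be the first vector of an orthonormal basis of $U$, and let $H_i$ act as $mI$ on $U^\perp$. This determines the answer to the first call.

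Answer the $U$-components of the remaining $C-1$ products by Proposition 3, with $K=1$ and $M=C-1$. For one of the two resulting choices of $H_i$, the error at time $iT$ is at least
$$\frac12\psi(0)\Delta q^{C-1}=\frac{(1+\theta)^2}{2m}\psi(0)q^C\ge\frac{E_2}{8}.\qquad∎$$

## Appendix F. Proof of Theorem 4

Put $\lambda=(L-m)/5$, $m'=m+2\lambda$ and $L'=L-2\lambda$. We use (18) and Proposition 3 with $[m',L']$ in place of $[m,L]$, and denote the corresponding constants by $\Delta'$ and $q'$.

Let $h\le1$ and $K=\lceil1/h\rceil$. Take $T_0=\ell Kh$ and $T=(\ell+1)Kh$, where the integer $\ell$ is independent of $h$ and large enough that $\|\dot H\|\le C_2$. Set
$$M=(\ell+1)KN,\qquad d=K+2M+1,\qquad a=\frac{\min\{C_0,C_3\}}{28},\qquad\beta=\frac{a}{LK^{3/2}}.$$
On the box $X=[-\beta,\beta]^{2K+d}$, with variables $u,v\in\mathbb R^K$ and $w\in\mathbb R^d$, define
$$f=\frac{m'}2\big(\|u\|^2+\|v\|^2\big)-\langle b(t),u\rangle-\langle b(t-h),v\rangle+\frac12\langle w,H(t)w\rangle-\lambda\sum_{j=1}^K(u_j-v_j)w_j,$$
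$$b_j(t)=\frac a{\sqrt K}\sin\frac{\pi(t/h-j+1/2)}{K}.$$

The coupling term has a Hessian of norm $\sqrt2\lambda$, so the full Hessian has spectrum in $[m,L]$. The linear terms contribute at most $\sqrt2\pi^2a\le\frac12\min\{C_0,C_3\}$ to each of $\|\nabla_{tx}f\|$ and $\|\nabla_{ttx}f\|$. The term with $H$ contributes $O(\beta\sqrt d)=O(h)$. Hence Assumptions 1–2 hold for small $h$.

At a sampling time $t_k$, every entry of $b(t_k)$ and of $b(t_k-h)$ has modulus at least $aK^{-1/2}\sin\frac\pi{2K}\ge L\beta$. The signs of the two vectors differ only at the index $j\equiv k\pmod K$. Put
$$u=\beta\operatorname{sign}b(t_k),\qquad v=\beta\operatorname{sign}b(t_k-h),\qquad w=\lambda(u_j-v_j)H(t_k)^{-1}e_j.$$
Then $\|w\|\le2\lambda\beta/m'\le\beta$ and $\nabla_wf=0$. Since $(m'+\lambda)\beta<L\beta$, each partial derivative in $u$ or $v$ has the sign opposite to that of its variable. This point is therefore the minimizer over the box.

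At the last $K$ sampling times of episode $i$, we have $H(t_k)=H_i$, and every index $j$ occurs once. Answer the products and choose $H_i$ by Proposition 3, as in Appendix E. Since $|u_j-v_j|=2\beta$, every episode contains an error of at least
$$\lambda\beta\Delta'(q')^{(\ell+1)N}\ge c_*h^{3/2},$$
where $c_*>0$ does not depend on $h$. ∎
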